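# Optimal gate reconfiguration time for an SoC-based trapped-ion control system with an off-chip gate library

Claude

*Autonomous unpublished manuscript*

**Abstract.** A quantum control system must change its gates in response to measurements, yet the pulse data for a long circuit fit only in off-chip memory. On radiofrequency systems-on-chip (SoCs), fetching those data on demand takes up to 1.5–1.8 µs, longer than the fastest trapped-ion gate. This paper determines the smallest achievable reconfiguration time for periodic feedback, given the worst-case delivery times of the memory link. The result covers arbitrary lookup tables, drift accumulators and polynomial corrections. An explicit transfer schedule attains the optimum, and a counting argument shows that no encoding or caching policy does better. We evaluate the result in a link model built from published ZCU111 measurements, with all 64 parameters of every 1 µs gate depending on a new binary outcome. The optimum is 381 ns on the 256-bit bus. It is zero from 13.9 GB/s upward, so the off-chip library then adds no transfer delay to the feedback loop. The results are analytical, and no new measurements are reported.

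## I. Introduction

Gates in a trapped-ion quantum computer are defined by the frequency, phase and amplitude of radiofrequency pulses. In the controller of Irtija et al. [1], a gate on eight channels takes at least 64 words of 256 bits. These words travel from DRAM to the programmable logic (PL) by direct memory access (DMA).

The aim of [1] was to reconfigure a gate after a measurement in about one gate time, taken as 1 µs. The slowest measured single-word transfer took 1.82 µs. This gives the main bound of that paper: reconfiguration in under 2 µs, excluding the time to calculate the new data.

The same link sustains 19 GB/s, about nine times what 1 µs gates consume. The surplus can carry data for outcomes that have not yet occurred. However, when measurements follow one another faster than a transfer completes, the alternatives multiply, and transfers for different gates compete for the link. We determine exactly how much latency a given bandwidth can remove.

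The contributions are:

- A necessary and sufficient condition for sustaining a given reconfiguration time (Theorem 1). Necessity holds against every way of encoding, compressing or caching the data.
- A schedule that meets the condition with one DMA command per measurement and a small fixed buffer.
- A closed form for the optimal time (Corollary 1), evaluated for published links and compared with on-demand fetching and conventional prefetching.

Section II reviews earlier work. Section III defines the system model, and Section IV describes how gate data depend on measurements. Section V proves the main result, and Section VI applies it to the ZCU111.

## II. Related Work

Dudley et al. [2] extended [1] to scatter-gather DMA. They measured latencies of 849–1516 ns and a throughput that saturates at 10.6 GB/s. Ant-Q [3] streams commands from DRAM and switches buffers in a constant 134 ns, but its compiler splits only straight-line programs and refuses to split those with branches. The APS2 sequencer [4] hides DRAM latency with caches and explicit prefetch instructions. Reference [1] itself suggests computing likely calibration changes in advance.

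Feedback is faster when the data are already on chip. Bowler et al. [5] branch among stored waveforms in 40 ns, and QuCtrl-BELL [6] closes a loop across boards in 690 ns using preloaded tables. TIDE [7] replaces $n$ resident instruction words in $n+5$ cycles at 425 MHz, provided the payload is delivered continuously to its update port. These figures have different measurement boundaries, and none includes a measurement-dependent fetch from DRAM. That fetch is the term minimized here.

Sending alternatives in advance is an old idea. Riseman and Foster [8] studied the exponential cost of following both sides of unresolved branches, and prefix caching [9] hides a delay by holding the start of every stream. Xiu, Cheung and Liang [10] send all video views that a user can reach within one round trip. We call this strategy *whole-list prefetching* and use it as a baseline.

The closest exact results come from two other fields. The surveillance game of Fomin et al. [11] asks for the least prefetch rate on a graph and is solved on trees, but its pages are uncoded and arrive at once. Information-theoretic caching [12, 13] allows coding, with one message before a single request and one after it. Our problem has an unending series of overlapping requests, with deadlines that fall inside messages.

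Our proof uses two standard tools: greedy scheduling of unit jobs with deadlines [14] and cut-set counting of the kind used in [15]. The new result is that they give matching bounds for this problem. We know of no earlier exact value for the reconfiguration time.

## III. Architecture

The model keeps the division of [1] into DRAM, a DMA link and a gate sequencer in the PL. It has four parts.

1. **Outcomes.** For $j=1,\dots,J$, an outcome $s_j\in\{0,\dots,b-1\}$, with $b\ge2$, becomes known in the PL at time $j\Delta$. Every sequence of outcomes is possible.

2. **Gates.** Period $j$ contains gates $i=1,\dots,K$ at fixed offsets $0\le\theta_i<\Delta$. Gate $(j,i)$ needs a fixed number of words, $X_{j,i}(s_1,\dots,s_j)$. The collection of these functions is the *library*, which resides in DRAM.

3. **Link.** Burst $k$ is launched at time $k\Delta$ and has room for $C$ words. Its $t$-th word arrives no later than $k\Delta+a(t)$, and may arrive exactly then. The curve $a$ is positive and nondecreasing, with
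$$a(C)<\Delta+a(1).\tag{1}$$
The link is the only path from the library to the PL during a run.

4. **Controller.** Before the run, the PL receives a *preload* of $M$ words, which may be any function of the library. Burst $k$, padded to $C$ words, may be any function of the library and $s_1,\dots,s_k$. The PL computes gate data from the outcomes and the words it has received, by rules that do not depend on the library.

A controller has *reconfiguration time* $\ell\ge0$ if it always produces the correct data for gate $(j,i)$ by the due time
$$j\Delta+\theta_i+\ell .$$
The delay $\ell$ is a fixed offset, so stalls cannot accumulate. We call $\ell$ *sustainable* if it can be achieved for every $J$ with on-chip storage that does not grow with $J$.

As in [1], $\ell$ measures transport only. Sequencer readout, on-chip arithmetic and analog delays are additional. Thus $\ell=0$ means that everything needed for a gate with $\theta_i=0$ is on chip when the outcome appears.

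The main example is a link that accepts one request every $1/B$ and has latency $L$:
$$a(t)=L+t/B,\qquad C=B\Delta\in\mathbb N.\tag{2}$$
All requests made between two outcomes use the same measurement record, so grouping them into one burst loses nothing.

## IV. Gate sequence generation and flow

A *feedback law* is the family of libraries that the controller must support. We consider three laws, stated for one word of one gate. Each word of each gate has its own freely chosen entries or coefficients.

- **Table.** The word is an arbitrary function of $s_1,\dots,s_j$. Every other law is a special case of this one.
- **Accumulator.** The word is $T_j[\sigma(s_1)+\dots+\sigma(s_j)]$, where $\sigma$ maps the outcomes onto $b$ consecutive integers. This describes a calibration that moves in steps. Since $T_j$ is arbitrary, it can hold splines refitted for a nonlinear modulator at each setting.
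- **Polynomial of degree $p$**, with $1\le p<b$. The word is $\sum_{|\alpha|\le p}A_{j,\alpha}\prod_u\binom{s_u}{\alpha_u}$, with modular fixed-point addition in each field of the word. This describes corrections from multi-bit readings such as photon counts.

We first identify what the link can deliver in time for each gate. Throughout, assume
$$\theta_i+\ell<\Delta+a(1)\quad\text{for all } i,\tag{3}$$
which includes every $\ell\le a(1)$. Define the *depth* $m_i$ and the *deadline* $f_i$ by
$$
\begin{aligned}
m_i&=\min\{m\in\mathbb Z: a(1)\le m\Delta+\theta_i+\ell\},\\
f_i&=\max\{t\le C: a(t)\le m_i\Delta+\theta_i+\ell\}.
\end{aligned}\tag{4}
$$
Then $m_i\ge0$ by (3), and $1\le f_i\le C$.

**Lemma 1.** When gate $(k+m_i,i)$ is due, all bursts before $k$ and the first $f_i$ words of burst $k$ have arrived. If the link is as slow as allowed, no other word has arrived.

*Proof.* By (4), the due time lies in $[k\Delta+a(1),\,(k+1)\Delta+a(1))$. Earlier bursts finish before this interval by (1), and on the slowest link later bursts start after it. The statement about burst $k$ is the definition of $f_i$. ∎

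Burst $k$ is therefore the last one that can be relied on for this gate, and it is launched with $m_i$ of the gate's outcomes still unknown. Write $x=(s_1,\dots,s_{k-1})$ and $s=s_k$. The gate's *candidate list* is
$$\big(X_{k+m_i,i}(x,s,y)\big)_{y\in\{0,\dots,b-1\}^{m_i}} .$$
We split this list into one-word pieces that can be scheduled separately.

**Definition.** A *lane decomposition* assigns to each $i$ a finite set of *lanes* $\lambda$. Each lane has a *spread* $q_\lambda\in\{1,\dots,b\}$, independent of $k$, and a word-valued function $z_{k,\lambda}(x,s)$. The following must hold, where "determine" means by a rule independent of the library.

- **(L1)** The candidate list and the values $z_{k,\lambda}(x,s)$ of its lanes determine each other.
- **(L2)** The values $z_{k,\lambda}(x,r)$ for $0\le r<q_\lambda$ determine $z_{k,\lambda}(x,s)$ for every $s$.
- **(L3)** As the library varies, the words $z_{k,\lambda}(0^{k-1},r)$, over all $k$, $\lambda$ and $0\le r<q_\lambda$, take every combination of values.

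A lane costs one word if it is sent after $s_k$ is known, and $q_\lambda$ words if it is sent one burst earlier. Condition (L3) says that no further redundancy remains. It is used only in the lower bound.

**Proposition 1.** Each of the three laws has a lane decomposition at every depth $m$. The counts per gate word are:

| Law | Number of lanes | Spreads |
|---|---|---|
| Table | $b^m$ | all $b$ |
| Accumulator, $m=0$ | $1$ | $b$ |
| Accumulator, $m\ge1$ | $m(b-1)+1$ | $2$ for $b-1$ lanes, $1$ for the rest |
| Polynomial | $\binom{m+p}{p}$ | $p+1-e$ for each monomial of degree $e\le p$ in $m$ variables |

In each case the spreads at depth $m$ sum to the number of lanes at depth $m+1$.

The proof is in Appendix A. Different words may follow different laws, since their lanes can be pooled.

Each word may also follow its own component of a vector of $b$-valued outcomes. In that case "outcome $r$" in (L2) and (L3) means the vector with every component equal to $r$, and the counts are unchanged. For example, 64 words driven by 64 separate measurement bits cost the same as 64 words driven by one shared bit.

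## V. Communication

Give each lane the deadline $f_\lambda=f_i$ of its gate. Let $H$ be the total number of lanes over $i=1,\dots,K$, and let $\bar m=\max_i m_i$. Define
$$n_r(t)=\#\{\lambda: q_\lambda>r,\ f_\lambda\le t\},$$
$$\Phi=H+\sum_{r=1}^{b-1}\ \max_{0\le t\le C}\big(n_r(t)-t\big).\tag{5}$$
Each maximum is over integers, and is nonnegative because $t=0$ gives zero.

**Theorem 1.** Suppose that $\ell$ satisfies (3) and that the feedback law has a lane decomposition at the depths (4). Then $\ell$ is sustainable if and only if $\Phi\le C$. More precisely:

(a) If $\Phi\le C$, a controller achieves $\ell$ with at most $\Phi$ useful words per burst. It uses $2+\lceil a(1)/\Delta\rceil$ buffers of $\Phi$ words and a preload whose size is independent of $J$.

(b) For $J>\bar m$, every controller that achieves $\ell$ with a preload of $M$ words satisfies
$$(J-\bar m)(\Phi-C)\le M,\tag{6}$$
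even if its working storage is unlimited.

### A. Transfer schedule

We prove part (a). The following assignment is made once, at compile time.

Take the lanes in order of nonincreasing spread. Give each lane the largest unoccupied position in $\{1,\dots,f_\lambda\}$ and call it *late*. If all those positions are occupied, call it *early*.

At run time, burst $k$ has two parts:

1. For each late lane, in order of position, the word $z_{k,\lambda}(x,s_k)$.
2. For each early lane, the $q_\lambda$ words $z_{k+1,\lambda}((x,s_k),r)$ with $0\le r<q_\lambda$.

Both parts depend only on the library and $s_1,\dots,s_k$. Words for gates beyond period $J$ are replaced by padding. The preload holds the early-lane values for $k=1$ and the full descriptions of the gates $(j,i)$ with $j\le m_i$. Its size does not depend on $J$.

*Deadlines.* Consider gate $(k+m_i,i)$. Its late lanes lie among the first $f_i$ words of burst $k$, because closing gaps between positions only moves words forward. Its early lanes were sent in burst $k-1$ or preloaded. By Lemma 1, all of these arrive in time. The PL obtains each early lane's value at $s_k$ by (L2) and the candidates by (L1). It knows $s_1,\dots,s_{k+m_i}$ at the due time, so it can select the correct candidate.

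*Burst length.* Let $e_r$ be the number of early lanes with spread greater than $r$. We claim that
$$e_r\le\max_{0\le t\le C}\big(n_r(t)-t\big).\tag{7}$$
Stop the assignment just after all lanes of spread greater than $r$ have been processed. Let $t\in\{0,\dots,C\}$ be the largest integer such that positions $1,\dots,t$ are all occupied.

Each of the $e_r$ early lanes has deadline at most $t$, since every position up to its deadline is occupied. Each of the $t$ lanes in positions $1,\dots,t$ also has deadline at most $t$. This is immediate if $t=C$. Otherwise position $t+1$ has always been free, so a lane with a later deadline would have taken a position beyond $t$. Hence $n_r(t)\ge t+e_r$, which proves (7).

A late lane contributes one word and an early lane contributes $q_\lambda$. The burst length is therefore
$$H+\sum_{\lambda\text{ early}}(q_\lambda-1)=H+\sum_{r=1}^{b-1}e_r\le\Phi\le C.$$

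*Buffers.* Burst $k$ is read only for gates $(k+m_i,i)$ and $(k+1+m_i,i)$. All of these are due before $(k+2)\Delta+a(1)$. With $n=2+\lceil a(1)/\Delta\rceil$, burst $k+n$ is launched no sooner than that time. Hence $n$ buffers can be reused cyclically, however early the words arrive. ∎

For tables and accumulators, the PL does no arithmetic on gate data. The outcomes only select read addresses. If the feedback is generated by a finite-state machine, each burst can be stored contiguously under its period and state, and one DMA command transfers it.

### B. Lower bound

We prove part (b). For each $r=1,\dots,b-1$, choose $t_r$ attaining the maximum in (5). Put $J'=J-\bar m$. For a given library, form a *record* consisting of:

1. the preload;
2. bursts $1,\dots,J'$ for the all-zero outcome sequence;
3. for each $k\le J'$ and $r\ge1$, the first $t_r$ words of burst $k$ for the history $(0^{k-1},r)$.

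The record contains $M+J'\big(C+\sum_r t_r\big)$ words.

Fix $k\le J'$, a gate index $i$, and an outcome $r$ such that either $r=0$ or $f_i\le t_r$. For any $y\in\{0,\dots,b-1\}^{m_i}$, consider the run with outcomes $(0^{k-1},r,y,0,0,\dots)$ on the slowest link.

By Lemma 1, when gate $(k+m_i,i)$ is due the PL has received only the preload, bursts $1,\dots,k-1$, and the first $f_i$ words of burst $k$. None of these depends on $y$, and all are in the record. The controller is correct, so applying its rules to the record yields $X_{k+m_i,i}(0^{k-1},r,y)$ for every $y$. By (L1), the record determines $z_{k,\lambda}(0^{k-1},r)$ for every lane of that gate.

Now count the words listed in (L3) that the record determines. For each $k\le J'$ there are $H$ with $r=0$, and $n_r(t_r)$ for each $r\ge1$. By (L3), these words take every combination of values, and distinct combinations require distinct records. Since all words have the same finite alphabet,
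$$J'\Big(H+\sum_r n_r(t_r)\Big)\le M+J'\Big(C+\sum_r t_r\Big).$$
This is (6). If $\Phi>C$, the preload must grow linearly with $J$, so $\ell$ is not sustainable. This completes the proof of Theorem 1. ∎

### C. One measurement per gate

Take $K=1$, $\theta_1=0$ and the link (2). Let a gate have $W\le C$ words, each following one of the three laws. Let $h(m)$ be the gate's total number of lanes at depth $m$. Then $h(0)=W$ and $h$ is strictly increasing. Write $[u]^+=\max(u,0)$.

**Corollary 1.** Let $m$ be the largest integer with $h(m)\le B\Delta$, and let $N_r$ count the lanes at that depth with spread greater than $r$. Let $f$ be the least nonnegative integer with
$$h(m)+\sum_{r=1}^{b-1}[N_r-f]^+\le B\Delta.\tag{8}$$
The smallest sustainable reconfiguration time is
$$\boxed{\ \ell^*=\big[\,L-m\Delta+f/B\,\big]^+\ }\tag{9}$$
For the table law,
$$m=\Big\lfloor\log_b\frac{B\Delta}{W}\Big\rfloor,\qquad f=\Big\lceil\frac{Wb^{m+1}-B\Delta}{b-1}\Big\rceil.\tag{10}$$

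*Proof.* All lanes share one deadline, so the left side of (8) is $\Phi$ at depth $m$ and deadline $f$. At $f=0$ it equals the sum of the spreads, $h(m+1)>C$. At $f=h(m)$ it equals $h(m)\le C$. Hence $1\le f\le C$.

Put $\ell_0=a(f)-m\Delta$. Suppose first that $\ell_0\ge0$. By (1), $\ell_0$ satisfies (3) and has depth $m$ and deadline $f$, so it is sustainable. A smaller $\ell$ either has depth $m$ and an earlier deadline, which violates (8), or has greater depth, in which case $\Phi\ge h(m+1)>C$.

Suppose instead that $\ell_0<0$. Then $\ell=0$ either has depth $m$ and a deadline of at least $f$, or has depth $m'<m$. In the first case (8) holds. In the second, $\Phi\le\sum_\lambda q_\lambda=h(m'+1)\le C$.

Finally, (10) follows from $h(m)=N_1=\dots=N_{b-1}=Wb^m$. ∎

For comparison, whole-list prefetching sends all lanes of a gate in one burst. The list must fit in the burst, and the best such depth is again $m$. This gives
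$$\ell_{\rm list}=[L-m\Delta+h(m)/B]^+.\tag{11}$$
The optimal schedule replaces $h(m)$ by $f$, because it uses the spare end of each burst to shorten the urgent part of the next.

## VI. Analysis of performance limitations

We use three links, with rates rounded down to whole 32-byte words per microsecond.

| Link | Basis | $L$ (µs) | $B$ (words/µs) |
|---|---|---|---|
| I | 256-bit DMA, 10.5 GB/s [1] | 1.82 | 328 |
| II | Scatter-gather DMA, 10.6 GB/s [2] | 1.516 | 331 |
| III | 1024-bit DMA, 19.0 GB/s [1] | 1.82 | 593 |

The curve (2) is a modeling assumption. It joins the slowest reported short transfer to the reported bulk rate, and it uses the same $L$ for both bus widths of [1]. The latency of link II excludes notifying the processor. When $\Delta<L$, the model also requires overlapping DMA commands, which [1] did not measure. We treat a single non-overlapping engine further below. Theorem 1 applies unchanged to any measured curve that satisfies (1).

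**Feedback at every gate.** Set $W=64$ and $\Delta=1$ µs, so that every parameter of every gate depends on a new outcome. The table gives $\ell^*$ to the nearest nanosecond, with the whole-list time (11) in parentheses. For polynomials, the baseline is also allowed to send coefficients in place of candidates.

| Feedback law | Link I | Link II | Link III |
|---|---|---|---|
| Any law, fetched on demand ($L+64/B$) | 2015 | 1709 | 1928 |
| Table, $b=2$ | **381** (600) | **63** (289) | **0** (0) |
| Table, $b=3$ | **1198** (1405) | **888** (1096) | **778** (791) |
| Accumulator, steps $-1,0,+1$ | **186** (796) | **0** (483) | **0** (0) |
| Polynomial, $p=1$, any $b$ | **0** (0) | **0** (0) | **0** (0) |
| Polynomial, $p=2$, any $b\ge3$ | **905** (1405) | **598** (1096) | **0** (468) |

As an example, a binary table on link I has depth 2 and 256 lanes. Of these, 184 are late and 72 are early. The burst contains $184+2\cdot72=328$ words, which fills the link exactly. The reconfiguration time is $1.82-2+184/328=0.381$ µs.

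**Resources for zero delay.** For a binary table with $L=1.82$ µs and $\ell=0$, the depth is 2 and the deadline is $\lfloor0.18B\rfloor$. The condition of Theorem 1 becomes
$$B+\lfloor0.18B\rfloor\ge512 .$$
The threshold is 434 words/µs, or 13.9 GB/s. Whole-list prefetching needs 512 words/µs, or 16.4 GB/s.

On link III, $\Phi=406$, so four buffers totaling 52 kB suffice, together with a preload of 22 kB. There is also margin for error in the assumed latency. By (9), some schedule on this link achieves zero delay for every $L\le2.27$ µs.

**Finite circuits.** The lower bound already applies to libraries that fit on the board. Let each gate depend on the last three binary outcomes. This takes 512 words per gate and satisfies (L3) at depth 2. A circuit of $10^5$ such gates lasts 0.1 s and has a library of 1.64 GB.

On link I, a value of $\ell$ just below $\ell^*$ has deadline 183, so $\Phi-C=1$. By (6), it needs a preload of at least 99,998 words, and so does every smaller $\ell$. The entire UltraRAM of the device, 2.8125 MiB [1], holds 92,160 words.

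**A single DMA engine.** Now allow only one transfer at a time, as in the experiments of [1], and assume 0.2 µs to re-arm the engine. Let one $b$-valued outcome precede each group of $K\ge3$ back-to-back 1 µs gates, under the table law with $W=64$. On link III, $\Delta=K$ µs and $C=\lfloor593(K-2.02)\rfloor$.

At $\ell=0$, the gates at offsets 0 and 1 µs have depth 1 and deadline $C$. A gate at offset $\theta\ge2$ µs has depth 0 and deadline $\min(C,\lfloor593(\theta-1.82)\rfloor)$. Since $64(\theta-1)\le\lfloor593(\theta-1.82)\rfloor$, we have $n_r(t)\le t$ for all $t<C$. It follows that $\Phi\le C$ exactly when $H\le C$. With one launch per outcome, zero delay is therefore sustainable if and only if
$$128\,b+64(K-2)\le\lfloor593(K-2.02)\rfloor .$$
This allows a 4-way decision every 3 µs, a 37-way decision every 11 µs, or a 66-way decision every 18 µs.

A single engine can also follow a binary decision at every gate if fewer words are streamed. Every 3 µs, launch the 4, 8 and 16 candidates for the gates due 2, 3 and 4 µs later, in that order. For $W=20$, the first 80 words arrive within 1.96 µs and all 560 within 2.77 µs, so $\ell=0$. This covers the 16 amplitude words that must change when laser power drops on all eight two-tone channels.

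**Limits.** Prefetching cannot remove the delay for every workload. With $W=64$ and an arbitrary ten-way decision at every 1 µs gate, (10) gives $m=0$ on all three links. No controller then gets below $L$, so on-demand fetching is close to optimal.

The analysis assumes periodic timing and a library prepared before the run. The lower bound concerns gates with unrelated data. If gates repeat, the schedule remains valid, but an on-chip cache may do better. Polynomial laws also need on-chip multiplication, whose delay is not part of $\ell$. The schedule has not been synthesized or tested in hardware.

## VII. Conclusion

The analysis gives the following results for an SoC controller with an off-chip gate library:

- For periodic table, accumulator or polynomial feedback, the inequality $\Phi\le C$ decides whether a reconfiguration time can be sustained. No encoding improves on it.
- A fixed schedule with one burst per measurement attains the optimum.
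- In the ZCU111 link model, the roughly 2 µs needed to fetch a gate on demand falls to 381 ns on the 256-bit bus and to zero on the 1024-bit bus. This holds for arbitrary binary feedback on all 64 parameters of every gate.
- The bandwidth needed for zero delay grows exponentially with $L/\Delta$ for tables, linearly for accumulators, and as the $p$-th power for polynomials of degree $p$.

The next steps are to measure $a(t)$ with overlapping transfers and to extend the condition to gate durations that depend on outcomes. The proofs use no property of trapped ions, so they also apply to other qubit technologies.

## Appendix

### A. Proof of Proposition 1

Fix one word of the gate in period $j=k+m$. Different words and gates have separate entries or coefficients, so it suffices to check (L1)–(L3) for this word.

*Table.* Use one lane for each $y$, with $z_y(x,s)=X_j(x,s,y)$ and spread $b$. Conditions (L1) and (L2) are immediate. The words in (L3) are distinct table entries. The spreads sum to $b^{m+1}$.

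*Accumulator.* Shift the table index so that the steps are $0,\dots,b-1$, and label the outcomes so that $\sigma(0)=0$ and $\sigma(1)=b-1$. When laws are mixed, we take this as the labeling convention for every accumulator word. Let $c$ be the sum of the steps in $x$, and put $w=m(b-1)+1$. The candidates are the entries of $T_j$ with indices from $c+\sigma(s)$ to $c+\sigma(s)+w-1$.

If $m=0$, use the single lane $T_j[c+\sigma(s)]$ with spread $b$. Its $b$ values are distinct entries.

If $m\ge1$, then $w\ge b$. For $0\le\rho<w$, define
$$z_\rho(x,s)=\begin{cases}T_j[c+\rho],&\rho\ge\sigma(s),\\ T_j[c+\rho+w],&\rho<\sigma(s).\end{cases}$$
These are exactly the $w$ candidate entries, which gives (L1). A lane with $\rho\ge b-1$ does not depend on $s$ and has spread 1. A lane with $\rho<b-1$ selects one of two entries, attained at $s=0$ and $s=1$, and has spread 2. This gives (L2). The words in (L3) are the distinct entries $T_j[c],\dots,T_j[c+w+b-2]$, and there are $(m+1)(b-1)+1$ of them.

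*Polynomial.* For fixed $(x,s)$, expand
$$X_j(x,s,y)=\sum_{|\beta|\le p}z_\beta(x,s)\prod_{u=1}^m\binom{y_u}{\beta_u},$$
and use one lane for each $\beta$. The coefficients determine the candidates. Conversely, $z_\beta$ is the forward difference of order $\beta$ at $y=0$. It uses only points of $\{0,\dots,p\}^m$, which are candidates because $p<b$. This gives (L1).

Each lane has the form
$$z_\beta(x,s)=\sum_{e=0}^{p-|\beta|}A'_{e,\beta}(x)\binom se .$$
The map from these coefficients to the values at $s=0,\dots,p-|\beta|$ is triangular with unit diagonal. It is therefore a bijection in modular arithmetic, which gives (L2) with spread $p+1-|\beta|$.

At $x=0^{k-1}$, we have $A'_{e,\beta}=A_{j,(0^{k-1},e,\beta)}$. These are distinct free coefficients, so the same bijection gives (L3). The spreads sum to the number of pairs $(e,\beta)$ with $e+|\beta|\le p$, which is $\binom{m+1+p}{p}$. ∎

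### B. Values used in Section VI

The entries are the pairs $(m,f)$ of Corollary 1 for $W=64$ and $\Delta=1$ µs.

| Feedback law | $h(m)$ | Link I | Link II | Link III |
|---|---|---|---|---|
| Table, $b=2$ | $64\cdot2^m$ | (2, 184) | (2, 181) | (3, 431) |
| Table, $b=3$ | $64\cdot3^m$ | (1, 124) | (1, 123) | (2, 568) |
| Accumulator, $b=3$ | $64(2m+1)$ | (2, 120) | (2, 117) | (4, 111) |
| Polynomial, $p=1$ | $64(m+1)$ | (4, 56) | (4, 53) | (8, 47) |
| Polynomial, $p=2$ | $32(m+1)(m+2)$ | (1, 28) | (1, 27) | (2, 24) |

### C. List of abbreviations

- **DMA:** direct memory access
- **DRAM:** dynamic random-access memory
- **PL:** programmable logic
- **SoC:** system-on-chip
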